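\documentclass[12pt]{article}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\conv}{{\rm Conv}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\title{THE HOLES IN THE SPECTRUM OF THE\\ NON-SELF-ADJOINT ANDERSON MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the non-self-adjoint Anderson operator on $l^2(\Z)$ with
asymmetry $g>0$ and a real pseudo-ergodic potential. Davies determined
when its spectrum contains $0$. We answer the same question for every
real point, and if $g\geq 2$ for every complex point, in terms of
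explicit families of periodic potentials. We show that his conjectured
threshold for convexity of the spectrum is too small for every $g$. It
becomes sufficient for all $g$ when multiplied by $\pi/2$, and by no
smaller constant. We also prove that the spectrum can have infinitely
many holes.
\par
keywords: Anderson model, non-self-adjoint operator, pseudo-ergodic
potential, joint spectral radius, Christoffel word.
\end{abstract}

\section{Introduction}

The non-self-adjoint Anderson model of Hatano and Nelson \cite{HN} is
the operator $H=H_0+V$ on $l^2(\Z)$ given by
\[
Hf_n=\rme^{-g}f_{n-1}+\rme^gf_{n+1}+V_nf_n ,
\]
where $g>0$. The spectrum of $H_0$ is the ellipse $E$ with semi-axes
\[
a=\rme^g+\rme^{-g},\qquad b=\rme^g-\rme^{-g}.
\]
Davies \cite{D} showed that if $V$ is pseudo-ergodic with values in a
compact set $M$, then $\Spec(H)$ depends only on $g$ and $M$. His main
result for $M=[-\mu,\mu]$, \cite[Theorem 13]{D}, says that
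$0\in\Spec(H)$ exactly when $\mu\geq b$, and that the spectrum fills the
convex set $\conv(E)+M$ when $\mu\geq a$. He conjectured that
$\mu\geq b$ is enough for the second conclusion. In \cite{D1} he had
already asked for a formula for the spectrum, and for the range of
parameters in which it has a hole.

Higher order numerical ranges were later applied by Davies \cite{D2} and
by Martinez \cite{Mar}, who obtained bounds which determine the spectrum
in many cases. Lindner and Roch \cite{LR} showed that the lens
$\{\lam:|\lam\pm\mu|<b\}$ lies in the resolvent set. For general
tridiagonal pseudo-ergodic operators Hagger \cite{Hag} found the
numerical range, and Chandler-Wilde and Lindner \cite{CL} related the
spectra on the line and on the half-line. The bidiagonal analogue has
been solved completely \cite{TCE}, but we know of no explicit
description of the holes in $\Spec(H)$.

In this paper $M$ is any compact subset of $\R$, translated so that its
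extreme points are $\pm\mu$. We identify the periodic potentials which
are responsible for the holes. At real points, and for every $g$, they
are the potentials which equal $\mu$ on an arithmetic progression modulo
the period and $-\mu$ elsewhere (Theorem \ref{real}). This determines
the number and the positions of the holes. For $g\geq 2$ we determine
the whole spectrum (Theorem \ref{whole}):
\begin{equation}
\Spec(H)=(\conv(E)+M)\cap\overline{\bigcup_{0\leq p/q\leq 1}O_{p/q}}.
\label{main}
\end{equation}
Here $O_{p/q}$ is the region outside the spectral curve of the potential
of period $q$ in which $p$ values $\mu$ and $q-p$ values $-\mu$ are
interspersed as evenly as possible.

We also settle the conjecture. The equality $\Spec(H)=\conv(E)+M$ holds
precisely for $\mu\geq\mu_c(g)$, where (Theorem \ref{threshold})
\[
b<\mu_c(g)\leq\frac{\pi}{2}\,b\quad\mbox{for all $g>0$},\qquad
\lim_{g\to 0}\frac{\mu_c(g)}{b}=\frac{\pi}{2}.
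\]
For small $g$ the threshold is thus asymptotic to $\pi g$, whereas the
sufficient condition of \cite{D} requires $\mu>2$. In the last section
we prove that the number of holes can be infinite, so that the union in
(\ref{main}) cannot in general be replaced by a finite one. We leave
open the exact shape of the holes off the real axis when $g<2$.

Our methods come from the theory of the joint spectral radius. Evenly
distributed, or Sturmian, extremal products are known for several
classes of real $2\times 2$ matrices \cite{BM,Koz,MS,Las}. The use of a
Barabanov norm to construct a circle map is due to Kozyakin \cite{Koz},
and inequality (\ref{cross}) below is of the type used by Bochi and Rams
\cite{BR}. For non-real $\lam$ the order structure behind those
arguments is missing. We replace it by estimates on the arguments of
certain determinants.

\section{The general setting}

Let $M\subseteq\R$ be compact with $\min M=-\mu$ and $\max M=\mu>0$. We
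assume that $V:\Z\to M$ is pseudo-ergodic, that is, every finite string
of elements of $M$ can be approximated arbitrarily well by consecutive
values of $V$. By \cite[Theorem 1]{D},
\begin{equation}
\Spec(H_0+W)\subseteq\Spec(H)\quad\mbox{for every $W:\Z\to M$}.
\label{pastur}
\end{equation}

We let the letters $0$ and $1$ stand for the values $-\mu$ and $\mu$,
and put
\[
T(z)=\begin{bmatrix}z&-1\\1&0\end{bmatrix},\qquad
T_0=T(\lam+\mu),\qquad T_1=T(\lam-\mu).
\]
For a word $w=w_1\ldots w_n$ of length $|w|=n$ we put
$T_w=T_{w_n}\cdots T_{w_1}$. Writing $\rad$ for the spectral radius, we
define
\[
\gam_w(\lam)=\frac{\log\rad(T_w)}{|w|},\qquad
\gam(\lam)=\lim_{n\to\infty}\frac1n\log\max_{|w|=n}\|T_w\|,\qquad
R=\rme^{\gam(\lam)}.
\]
Clearly $\gam_w\leq\gam$. If $K(w)$ is the top left entry of $T_w$ then,
for $n\geq 2$,
\begin{equation}
T_w=\begin{bmatrix}K(w)&-K(w_2\ldots w_n)\\
K(w_1\ldots w_{n-1})&-K(w_2\ldots w_{n-1})\end{bmatrix}.
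\label{entries}
\end{equation}
Moreover $K(w)$ is the characteristic polynomial of the real symmetric
tridiagonal matrix with the diagonal coded by $w$ and off-diagonal
entries $1$.

The matrices $T_0,T_1$ have no common eigenvector, since it would be an
eigenvector of $T_0-T_1$ and so a multiple of $(1,0)$ or $(0,1)$. For
such a pair Barabanov's theorem, \cite{Bar}, \cite[Lemma 5]{Bre},
provides a norm $N$ on $\C^2$ with
\begin{equation}
\max\{N(T_0v),N(T_1v)\}=R\,N(v)\quad\mbox{for all $v\in\C^2$}.
\label{bar}
\end{equation}
We fix such a norm with $N(1,0)=1$. Then $N(0,1)=1/R$ by (\ref{bar}),
and by convexity
\begin{equation}
N(T(\lam-m)v)\leq R\,N(v)\quad\mbox{for all $m\in[-\mu,\mu]$}.
\label{between}
\end{equation}

\begin{lemma}\label{mono}
The function $\gam$ is upper semicontinuous in $(\lam,\mu)$ and
non-decreasing in $\mu$. Also $\gam(x+iy)$ is even in $y$ and strictly
increasing for $y\geq 0$.
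\end{lemma}

\Proof By submultiplicativity $\gam$ is an infimum of continuous
functions. Monotonicity in $\mu$ follows from (\ref{between}), and
evenness from complex conjugation. If $0\leq y<y'$ there is $c>1$ such
that $|x+iy'-t|\geq c|x+iy-t|$ for all $t\in[-\mu-2,\mu+2]$. The zeros
of every $K(w)$ lie in this interval. Replacing $y$ by $y'$ therefore
multiplies the modulus of each entry of (\ref{entries}) by at least
$c^{n-2}$.

The next theorem reduces our problem to the study of the open set
\[
\Omega=\{\lam\in\C:\gam(\lam)<g\}.
\]
It combines the gluing argument of \cite[Theorem 12]{D} with a second
order numerical range estimate in the manner of \cite{D2,Mar}, and we
claim no novelty for it.

\begin{theorem}\label{reduce}
We have $\Spec(H)=(\conv(E)+M)\setminus\Omega$.
\end{theorem}

\Proof By Fourier analysis $H_0=H_1+iH_2$, where $H_1,H_2$ are commuting
self-adjoint operators with $H_1^2/a^2+H_2^2/b^2=I$. If
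$\lam=x+iy\in\Spec(H)$, there is a sequence of unit vectors $f$ along
which $(H-\lam)f\to 0$ or $(H-\lam)^\ast f\to 0$. In both cases
$\langle H_2f,f\rangle\to y$, and
\begin{align*}
\dist(x,M)^2+y^2&\leq\|(V-\lam)f\|^2=\|H_0f\|^2+o(1)\\
&=a^2-(a^2/b^2-1)\|H_2f\|^2+o(1)\\
&\leq a^2-(a^2/b^2-1)y^2+o(1).
\end{align*}
Hence $\dist(x,M)^2/a^2+y^2/b^2\leq 1$, which means that
$\lam\in\conv(E)+M$.

In terms of $F_n=(f_n,\rme^{-g}f_{n-1})$ the equation
$(H_0+W-\lam)f=h$ reads
\begin{equation}
F_{n+1}=\rme^{-g}T(\lam-W_n)F_n+(\rme^{-g}h_n,0).\label{first}
\end{equation}
If $\lam\in\Omega$ then by (\ref{between}) and the contraction principle
this has exactly one $l^2$ solution for each $h\in l^2(\Z)$. Thus
$\lam\notin\Spec(H)$.

Finally let $\gam(\lam)\geq g$ and $\lam\in\conv(E)+m$ with $m\in M$. By
(\ref{bar}) and compactness there are letters $s_n$ and $N$-unit vectors
$v^{(n)}$ with $T_{s_n}v^{(n)}=Rv^{(n+1)}$ for all $n<0$. Let $W$ be
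coded by $s_n$ for $n<0$ and equal to $m$ for $n\geq 0$. Consider the
solution of (\ref{first}) with $h=0$ and $F_0=v^{(0)}$. It is bounded
for $n\leq 0$ because $R\geq\rme^g$. It is bounded for $n\geq 0$ because
the eigenvalues of $T(\lam-m)$ have modulus at most $\rme^g$, and are
distinct if this value is attained. Its truncations are approximate
eigenvectors of $H_0+W$, so $\lam\in\Spec(H)$ by (\ref{pastur}).

Since $\gam\geq\gam_1$ we have $\Omega\subseteq\conv(E)+\mu$. We call
the components of $\Omega$ the holes. For $M=[-\mu,\mu]$ they are
exactly the bounded components of the resolvent set. By Lemma
\ref{mono} they correspond one-to-one to the components of
$\Omega\cap\R$.

\section{The real part of the spectrum}

Let $q\geq 1$ and $0\leq p,k\leq q$, with $p$ and $q$ coprime. The
rotation word $w(p,q,k)$ is the word of length $q$ whose $n$th letter is
$1$ if $np$ is congruent modulo $q$ to one of $0,\ldots,k-1$, and is $0$
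otherwise.

\begin{theorem}\label{real}
If $x\in\R$ then $\gam(x)$ is the supremum of $\gam_w(x)$ over all
rotation words. Hence, for every $g>0$, one has $x\in\Spec(H)$ if and
only if
\[
\dist(x,M)\leq a\quad\mbox{and}\quad
\sup_{p,q,k}\gam_{w(p,q,k)}(x)\geq g.
\]
\end{theorem}

\Proof The function $t\mapsto N(t,1)$ is convex on $\R$ and asymptotic
to $|t|$. So $N(t+x+\mu,1)-N(t+x-\mu,1)$ is non-decreasing in $t$ and
vanishes at some point $c$. For a non-zero $v\in\R^2$ put
$t=-v_2/v_1$, regarded as a point of the circle $\R\cup\{\infty\}$. Let
$s(t)=1$ on the arc $(-\infty,c)$ and $s(t)=0$ elsewhere. Since
$T(z)v=v_1(t+z,1)$ for finite $t$, and $T_0v=T_1v$ for $t=\infty$,
(\ref{bar}) gives $N(T_{s(t)}v)=RN(v)$. The induced map of the circle is
\[
\Phi(t)=\begin{cases}-1/(t+x-\mu)&\mbox{if $s(t)=1$},\\
-1/(t+x+\mu)&\mbox{if $s(t)=0$}.\end{cases}
\]
It is a strictly increasing map of $\R$, extended to fix $\infty$,
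followed by $t\mapsto-1/t$. It is therefore injective and preserves
cyclic order.

Take an orbit $t_0,t_1,\ldots$ of $\Phi$, with corresponding $N$-unit
vectors satisfying $T_{s(t_n)}v^{(n)}=Rv^{(n+1)}$. If the orbit is
periodic let $i=0$ and let $j$ be its least period. Otherwise its points
are distinct. For each $m$ we then choose $i<j\leq m$ so that $t_i,t_j$
are a closest pair of neighbours among $t_0,\ldots,t_m$ on the circle.

Put $q=j-i$. Replacing $t_j$ by $t_i$ does not alter the cyclic order of
$t_{i+1},\ldots,t_j$. Hence the permutation
$t_i\to t_{i+1}\to\cdots\to t_{j-1}\to t_i$ preserves cyclic order.
Label these points $0,\ldots,q-1$ around the circle, beginning with the
$k$ points in $(-\infty,c)$. The permutation adds a constant $p$ to the
labels modulo $q$, and $p,q$ are coprime because it is a single cycle.
So $s(t_i)\ldots s(t_{j-1})$ is a cyclic permutation of $w=w(p,q,k)$.

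The matrix $P_m=R^{-q}T_{s(t_{j-1})}\cdots T_{s(t_i)}$ has $N$-norm $1$
and maps $v^{(i)}$ to $v^{(j)}=\pm v^{(i)}+o(1)$ as $m\to\infty$. Every
limit point of the $P_m$ thus has an eigenvalue $\pm 1$, so
$\rad(P_m)\to 1$. Therefore
$\gam_w(x)=\gam(x)+q^{-1}\log\rad(P_m)\to\gam(x)$. The second statement
follows from Theorem \ref{reduce}.

Near the origin the supremum is attained by the word $01$. The case
$x=0$ of the following lemma recovers the criteria for $0\in\Spec(H)$ in
\cite[Theorem 13, Corollary 15]{D}.

\begin{lemma}\label{two}
Let $\mu_0>0$. For all real $(x,\mu)$ close enough to $(0,\mu_0)$,
\[
2\sinh\gam(x)=\sqrt{\mu^2-x^2}.
\]
\end{lemma}

\Proof Define $S>1$ by $S-S^{-1}=\sqrt{\mu^2-x^2}$. The trace of
$T_1T_0$ is $x^2-\mu^2-2=-S^2-S^{-2}$, so $\gam_{01}(x)=\log S$. There
are real vectors $u,v$, continuous in $(x,\mu)$, such that $T_0u=Sv$ and
$T_1v=-Su$, and which equal $(1,-1/S)$ and $(1,1/S)$ when $x=0$. Put
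$u'=T_1u/S$ and $v'=T_0v/S$.

For $x=0$ we have $u'=(-c,1/S)$ and $v'=(c,1/S)$, where $c=1-2S^{-2}$.
Since $|c|<1$ and $\mu|c|+1/S<S$, the images of $u',v'$ under $T_0/S$
and $T_1/S$ lie in the interior of $\conv\{\pm u,\pm v\}$. This persists
for nearby parameters. Both matrices then map
$\conv\{\pm u,\pm v,\pm u',\pm v'\}$ into itself, so
$\gam(x)\leq\log S$.

\section{The convexity threshold}

Our lower bound on $\gam$ uses the Blaschke--Santal\'o inequality
\cite{Sch}. It states that the areas of a convex body $D=-D$ in $\R^2$
and of its polar $D^\circ$ satisfy $|D|\,|D^\circ|\leq\pi^2$.

\begin{theorem}\label{area}
For all $\lam\in\C$ and $\mu>0$ one has $\sinh\gam(\lam)\geq\mu/\pi$.
\end{theorem}

\Proof By Lemma \ref{mono} we may assume that $\lam$ is real. Let $D=-D$
be any convex body in $\R^2$ with $T_0D\cup T_1D\subseteq RD$, and put
$h_j=\max\{|v_j|:v\in D\}$. For $|y|\leq h_1$ let
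$D_y=\{t:(y,t)\in D\}$.

The horizontal section of $T(z)D$ at height $y$ is $zy-D_y$. The section
of $RD$ at that height therefore has length at least $|D_y|+2\mu|y|$.
Also $RD$ reaches the heights $\pm Rh_2$, where $Rh_2\geq h_1$. Outside
the strip $|y|<h_1$ it thus contains two triangles with base $2\mu h_1$
and height $Rh_2-h_1$. Adding areas gives
\[
R^2|D|\geq|D|+2\mu h_1^2+2\mu h_1(Rh_2-h_1),
\]
or equivalently
\begin{equation}
(R-R^{-1})|D|\geq 2\mu h_1h_2.\label{areas}
\end{equation}

Now let $D$ be the unit ball of $N$ in $\R^2$. The transpose of $T(z)$
is its conjugate by the reflection $(v_1,v_2)\mapsto(v_1,-v_2)$. So
(\ref{areas}) also applies to the reflection of $D^\circ$. The
corresponding numbers $h_j^\circ$ satisfy $h_jh_j^\circ\geq 1$, because
$(1/h_1,0)$ and $(0,1/h_2)$ lie in $D^\circ$. Multiplying the two
inequalities yields $(R-R^{-1})^2\pi^2\geq 4\mu^2$.

A standard calculation with Pr\"ufer variables shows that the constant
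cannot be improved.

\begin{lemma}\label{weak}
If $0<\theta<\pi$ and $\theta/\pi$ is irrational then
\[
\limsup_{\mu\to 0}\frac{\gam(2\cos\theta)}{\mu}\leq
\frac{1}{\pi\sin\theta}.
\]
\end{lemma}

\Proof Identify $v\in\R^2$ with
$\zeta=v_1-\rme^{-i\theta}v_2=|\zeta|\rme^{i\phi}$. Then
$T(2\cos\theta\pm\mu)$ maps $\zeta$ to
\[
\rme^{i\theta}\zeta\pm\mu v_1=\rme^{i\theta}\zeta\left(1\pm
\frac{\mu\sin(\phi+\theta)}{\sin\theta}\,\rme^{-i(\phi+\theta)}\right).
\]
Each step increases $\phi$ by $\theta+O(\mu)$, and increases
$\log|\zeta|$ by at most
$\mu|\sin 2(\phi+\theta)|/(2\sin\theta)+O(\mu^2)$. For every fixed $m$
it follows that
\[
\gam(2\cos\theta)\leq\frac{\mu}{2\sin\theta}\,\max_\phi\frac1m
\sum_{n=1}^m|\sin 2(\phi+n\theta)|+O(\mu^2).
\]
By equidistribution the maximum tends to $2/\pi$ as $m\to\infty$.

\begin{theorem}\label{threshold}
For every $g>0$ there is a number $\mu_c(g)$ such that
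$\Spec(H)=\conv(E)+M$ if and only if $\mu\geq\mu_c(g)$. It satisfies
\[
b<\mu_c(g)\leq\min\left\{\frac{\pi b}{2},\ b+\frac{2\rme^{-2g}}{a}
\right\},\qquad\lim_{g\to 0}\frac{\mu_c(g)}{b}=\frac{\pi}{2}.
\]
\end{theorem}

\Proof The equality holds exactly when $\Omega$ is empty. By Lemma
\ref{mono} the values of $\mu$ for which it fails form an open interval
$(0,\mu_c)$. If $\mu=b$ then all small real $x\neq 0$ lie in $\Omega$ by
Lemma \ref{two}, so $\mu_c>b$. Theorem \ref{area} gives
$\mu_c\leq\pi\sinh g=\pi b/2$.

Next let $\mu\geq b+2\rme^{-2g}/a=(a^2+b^2)/(2a)$ and let $x\in\R$. If
$|x|+\mu\geq a$ then $\gam_0(x)\geq g$ or $\gam_1(x)\geq g$. Otherwise
$x^2<(a-\mu)^2\leq\mu^2-b^2$, and so $\gam_{01}(x)\geq g$. Thus $\Omega$
is empty.

Finally let $0<c<\pi/2$, and choose $\theta$ as in Lemma \ref{weak} with
$\sin\theta>2c/\pi$. If $\mu=cb$ and $g$ is small enough then
$\gam(2\cos\theta)<g$, so $\mu_c>cb$.

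The convexity conjecture of \cite{D} is the assertion that $\mu_c=b$, so
it fails for every $g$.

\section{The complete spectrum}

The rotation word $w(p,q,p)$, whose $n$th letter is
$\lfloor np/q\rfloor-\lfloor(n-1)p/q\rfloor$, is called the Christoffel
word of density $p/q$. We denote its exponent by $\gam_{p/q}$ and put
$O_{p/q}=\{\lam:\gam_{p/q}(\lam)>g\}$. Equivalently, $\lam\in O_{p/q}$
if the polynomial $\tr T_{w(p,q,p)}$ takes a value outside the ellipse
$\{2\cosh(qg+i\theta):\theta\in\R\}$. These sets are among those denoted
by $O_\alpha$ in \cite[Theorem 11]{D}.

We put
\[
\rho=0.15,\qquad\sigma=\rho^2/(1-\rho^2),\qquad\eps=0.0231,
\]
so that $\arcsin\sigma<\eps$ and $64\eps<\pi/2$. Suppose that
\begin{equation}
|\lam+\mu|\geq 48/7\quad\mbox{and}\quad|\lam-\mu|\geq 48/7.
\label{large}
\end{equation}
Since $48/7>\rho+1/\rho$, the maps $t\mapsto 1/(\lam\pm\mu-t)$ send the
disc $|t|\leq\rho$ into itself with Lipschitz constant $\rho^2$. Given
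$s\in\{0,1\}^{\Z}$ put $z_n=\lam+(-1)^{s_n}\mu$. There are unique
sequences $\ell_n,r_n$ in this disc, depending continuously on $s$, such
that
\[
\ell_n=\frac{1}{z_n-\ell_{n-1}},\qquad r_n=\frac{1}{z_n-r_{n+1}}.
\]
They satisfy
\begin{equation}
T_{s_n}(1,\ell_{n-1})=\ell_n^{-1}(1,\ell_n),\qquad
T_{s_n}(r_n,1)=r_n(r_{n+1},1).\label{lines}
\end{equation}
By (\ref{bar}) the numbers
\begin{equation}
d_n=\gam(\lam)+\log|\ell_n|+\log N(1,\ell_{n-1})-\log N(1,\ell_n)
\label{defect}
\end{equation}
are non-negative. We call $s$ extremal if they all vanish. If $s$ is the
periodic repetition of a word $w$, the mean of $d_n$ over a period is
$\gam-\gam_w$.

\begin{lemma}\label{exist}
Let $\gam(\lam)\geq 2$. Then either $\gam(\lam)=\gam_w(\lam)$ for a word
$w$ of one letter, or (\ref{large}) holds and there is a uniformly
recurrent extremal sequence.
\end{lemma}

\Proof Start from the vector $(1,0)$ and repeatedly apply a matrix
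$T(z)$ which attains the maximum in (\ref{bar}). If the current vector
is a multiple of $(1,\ell)$ with $|\ell|\leq 1/7$, then
$N(z-\ell,1)=RN(1,\ell)$ gives
\[
|z-\ell|\geq R-|\ell|-R^{-1}\geq 2\sinh 2-1/7>7.
\]
So the next vector has the same form, and $|z|\geq 48/7$. If only one
letter is ever used, the first alternative holds. Otherwise
(\ref{large}) holds, and any limit of the shifts of the chosen sequence
is extremal. The extremal sequences then form a non-empty compact
shift-invariant set. Any point of a minimal subset is uniformly
recurrent.

In the next two lemmas we assume (\ref{large}).

\begin{lemma}\label{support}
If $s$ is extremal then, for all $n$ and all $v\neq 0$,
\begin{equation}
\frac{|v_1-r_{n+1}v_2|}{N(v)}\leq
\frac{|1-r_{n+1}\ell_n|}{N(1,\ell_n)}.\label{supp}
\end{equation}
If $s$ also contains both letters then $|{\rm Re}\,\lam|\leq 2\rho$.
\end{lemma}

\Proof Write $v=c(1,\ell_n)+c'(r_{n+1},1)$, so that
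$c=(v_1-r_{n+1}v_2)/(1-r_{n+1}\ell_n)$, and apply
$R^{-k}T_{s_{n+k}}\cdots T_{s_{n+1}}$. The norm of $v$ does not
increase. By (\ref{lines}) the first term keeps its norm, while the
second tends to $0$ as $k\to\infty$. Hence $|c|N(1,\ell_n)\leq N(v)$,
which is (\ref{supp}).

Now take $v=T(z')(1,\ell_{n-1})$, where $z'=2\lam-z_n$ corresponds to
the other letter. Then $N(v)\leq N(1,\ell_n)/|\ell_n|$, so
\[
|z'-\ell_{n-1}-r_{n+1}|\leq|z_n-\ell_{n-1}-r_{n+1}|.
\]
This says that $(-1)^{s_n}{\rm Re}\,(\lam-\ell_{n-1}-r_{n+1})\geq 0$,
and the last statement follows.

We write $X\sim_kY$ if $X/Y$ is a product of $k$ factors
$(1+\eta)^{\pm 1}$ with $|\eta|\leq\sigma$. This implies that
$|\arg(X/Y)|\leq k\eps$, where arguments are taken in $(-\pi,\pi]$.

Let $w^-$ and ${}^-w$ denote $w$ without its last and its first letter
respectively. The ratios $K(w^-)/K(w)$ and $K({}^-w)/K(w)$ are obtained
from $0$ by applying the above maps of the disc, so they have modulus at
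most $\rho$. By (\ref{entries}) and induction we have
\[
K(uw)=K(u)K(w)-K(u^-)K({}^-w)
\]
and, if $w=s_{i+1}\ldots s_j$,
\[
(r_{i+1}\cdots r_j)^{-1}=K(w)-r_{j+1}K(w^-).
\]
Since also $\ell_nz_n=1+\ell_n\ell_{n-1}$, we obtain
\begin{equation}
K(uw)\sim_1K(u)K(w),\quad
r_{i+1}\cdots r_j\sim_1\frac{1}{K(s_{i+1}\ldots s_j)},\quad
\ell_n\sim_1\frac{1}{K(s_n)}.\label{approx}
\end{equation}
The errors in the next lemma do not grow with the length of $w$, and
this is the main point of the argument.

\begin{lemma}\label{exchange}
Let $w$ be a word, possibly empty, and put $Q(w)=K(w01)K(w10)$. If each
of $0w1$ and $1w0$ occurs in some extremal sequence then
\[
|\arg Q(w)|\leq\pi/2+10\eps.
\]
If each of $0w0$ and $1w1$ occurs in some extremal sequence then
\[
|\arg Q(w)|\geq\pi/2-10\eps.
\]
\end{lemma}

\Proof Translate the two sequences $s,s'$ so that the words occupy the
sites $i,\ldots,j$. Abbreviate $\ell=\ell_i$ and $r=r_{i+1}$, and use
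primes for $s'$. Apply (\ref{supp}) to $s$ with $v=(1,\ell')$ and to
$s'$ with $v=(1,\ell)$. The product of the two inequalities is
\begin{equation}
|(1-r\ell')(1-r'\ell)|\leq|(1-r\ell)(1-r'\ell')|.\label{cross}
\end{equation}
Equivalently $|1+Y|\leq 1$, where
\[
Y=\frac{(\ell-\ell')(r-r')}{(1-r\ell)(1-r'\ell')}.
\]
In particular ${\rm Re}\,Y\leq 0$. The identities
\begin{align*}
\ell_n-\ell_n'&=\ell_n\ell_n'(z_n'-z_n+\ell_{n-1}-\ell_{n-1}'),\\
r_n-r_n'&=r_nr_n'(z_n'-z_n+r_{n+1}-r_{n+1}')
\end{align*}
show that all these differences have modulus at most $2\mu\sigma$. Since
$s$ and $s'$ differ at $i$ and $j$ and agree in between, they also give
\[
\ell-\ell'\sim_1(z_i'-z_i)\ell\ell',\qquad
r-r'\sim_1(z_j'-z_j)\prod_{n=i+1}^jr_nr_n'.
\]
Using (\ref{approx}) we conclude that
\[
Y\sim_8\frac{(z_i'-z_i)(z_j'-z_j)}{K(0)K(1)K(w0)K(w1)}
\sim_2\frac{(z_i'-z_i)(z_j'-z_j)}{Q(w)}.
\]
The numerator is $-4\mu^2$ in the first case and $4\mu^2$ in the second.

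We next recall the standard pairs of words \cite[Chapter 2]{Lot}. They
are generated from $(0,1)$ by the moves $(A,B)\to(A,AB)$ and
$(A,B)\to(BA,B)$, and their members are called standard words. It is
classical that every standard word is a cyclic permutation of a
Christoffel word, and that every rational in $(0,1)$ is the density of
$AB$ for some standard pair \cite{Lot,BLRS}.

For each standard pair, $A$ ends in $0$, $B$ ends in $1$, and there is a
word $w$ with $AB=w01$ and $BA=w10$. Moreover a one-sided infinite
concatenation of copies of $A$ and $B$ begins with $w0$ if its first
block is $A$, and with $w1$ if it is $B$. These facts follow by
induction, the two moves replacing $w$ by $Aw$ and $Bw$ respectively.

\begin{theorem}\label{whole}
If $\lam\in\C$ and $\gam(\lam)\geq 2$ then
$\gam(\lam)=\sup_{p/q}\gam_{p/q}(\lam)$. If $g\geq 2$ then
\[
\Spec(H)=(\conv(E)+M)\cap\overline{\bigcup_{0\leq p/q\leq 1}O_{p/q}}.
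\]
\end{theorem}

\Proof By Lemma \ref{exist} we may assume that (\ref{large}) holds and
that $s$ is a uniformly recurrent extremal sequence. If $s$ is the
periodic repetition of a standard word, the first statement is
immediate. We assume that it is not, and construct an infinite chain of
standard pairs $(A,B)$, starting at $(0,1)$, such that $s$ is a
concatenation of blocks $A$ and $B$.

Suppose that we have reached $(A,B)$. All runs of equal blocks are
finite, since otherwise uniform recurrence would make $s$ the repetition
of one block. If two blocks $B$ are never adjacent we can pass to
$(A,AB)$. If two blocks $A$ are never adjacent we can pass to $(BA,B)$.
It remains to show that $AA$ and $BB$ cannot both occur.

Put $\theta_C=\arg(K(C)^2)$ for each word $C$, and let
$\langle t\rangle=\dist(t,2\pi\Z)$. The block patterns $AB$ and $BA$
both occur, and they produce the words $0w1$ and $1w0$ in $s$. Since
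$Q(w)\sim_2K(A)^2K(B)^2$, Lemma \ref{exchange} gives
\begin{equation}
\langle\theta_A+\theta_B\rangle\leq\pi/2+12\eps.\label{up}
\end{equation}
This holds for the earlier pairs of the chain as well.

Now suppose that $AA$ and $BB$ both occur. They produce $0w0$ and $1w1$,
so
\begin{equation}
\langle\theta_A+\theta_B\rangle\geq\pi/2-12\eps.\label{down}
\end{equation}
At the ends of a run of at least two blocks $A$ we find $AAB$ and $BAA$.
These produce $0Aw1$ and $1Aw0$, and $Q(Aw)\sim_4K(A)^4K(B)^2$. Runs of
$B$ are treated in the same way, so
\begin{equation}
\langle 2\theta_A+\theta_B\rangle\leq\pi/2+14\eps,\qquad
\langle\theta_A+2\theta_B\rangle\leq\pi/2+14\eps.\label{children}
\end{equation}

Let $\lam=x+iy$, so that $|x|\leq 0.3$ by Lemma \ref{support}. The
number $K(0)K(1)=\lam^2-\mu^2$ has imaginary part $2xy$ and modulus at
least $48|y|/7$. Hence
\[
\langle\theta_0+\theta_1\rangle\leq 2\arcsin(0.0875)<8\eps.
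\]
This contradicts (\ref{down}) if $(A,B)=(0,1)$. It also shows that
$|\theta_{01}|=|\theta_{10}|\leq 10\eps$.

For any later pair we claim that
$|\theta_A|,|\theta_B|\leq\pi/2+22\eps$. A member of length at least $2$
is a product of the two words of an earlier pair, and (\ref{up}) for
that pair gives the bound $\pi/2+14\eps$. A member of length $1$ belongs
to the second pair of the chain, which is $(0,01)$ or $(10,1)$, and
(\ref{up}) for that pair gives the bound $\pi/2+22\eps$.

Thus $|\theta_A+\theta_B|\leq\pi+44\eps<3\pi/2-12\eps$, and (\ref{up})
holds with the absolute value in place of $\langle\cdot\rangle$. Then
$|2\theta_A+\theta_B|$ and $|\theta_A+2\theta_B|$ are at most
$\pi+34\eps<3\pi/2-14\eps$, so the same is true of (\ref{children}).
Adding the two inequalities there and using (\ref{down}), we get
\[
3\pi/2-36\eps\leq 3|\theta_A+\theta_B|\leq\pi+28\eps.
\]
This contradicts $64\eps<\pi/2$, so the chain continues indefinitely.

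It follows that $s$ contains arbitrarily long standard words $C$. Since
$s$ is extremal, $T_C$ has $N$-norm $R^{|C|}$. By (\ref{entries}) its
entries have modulus at most $|K(C)|$, and
$|\tr T_C|\geq(1-\rho^2)|K(C)|$. Hence $\rad(T_C)\geq cR^{|C|}$ with
$c>0$ independent of $C$. So $\gam_C\to\gam$, which proves the first
statement.

The closed set $\C\setminus\Omega$ contains every $O_{p/q}$. Conversely
let $\gam(\lam)\geq g\geq 2$. By Lemma \ref{mono}, $\lam$ is a limit of
points at which $\gam>g$, and each of these lies in some $O_{p/q}$.
Theorem \ref{reduce} completes the proof.

We conjecture that for all $\mu$ and all complex $\lam$ the exponent
$\gam(\lam)$ is the supremum of $\gam_w(\lam)$ over rotation words. This
would determine the spectrum for $g<2$ as well.

\section{Infinitely many holes}

In this section $\mu\geq\mu_0$, where $\mu_0$ is any sufficiently large
constant, and $x\in[-1,1]$. Then (\ref{large}) holds for
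$|\lam|\leq\mu/2$, and $\gam(x)\geq 2$. For $\beta,t\in[0,1]$ we
consider the sequence
\[
s_n(\beta,t)=\lfloor(n+1)\beta+t\rfloor-\lfloor n\beta+t\rfloor
\]
and the associated numbers $\ell_n$ at $\lam=x$. We put
\[
L(\beta,x)=-\int_0^1\log|\ell_0|\,dt.
\]
We suppress the dependence on $\mu$, and primes now denote derivatives
in $x$. Shifting $n$ amounts to rotating $t$ by $\beta$. Hence
$L(p/q,x)=\gam_{p/q}(x)$ and
\begin{equation}
\int_0^1d_n\,dt=\gam(x)-L(\beta,x).\label{mean}
\end{equation}

\begin{lemma}\label{smooth}
The functions $L$ and $L'$ are continuous in $(\beta,x,\mu)$, and
\begin{equation}
-\frac{2}{\mu^2}\leq L''<0,\qquad
L'(\beta_1,x)-L'(\beta_2,x)\geq\frac{\beta_2-\beta_1}{\mu}
\quad\mbox{if $\beta_1<\beta_2$}.\label{twist}
\end{equation}
There is exactly one $\beta=\beta_\ast(x,\mu)$ with
$L(\beta,x)=\gam(x)$. Both $\beta_\ast$ and $\gam$ are continuous in
$(x,\mu)$, and $s(\beta_\ast,t)$ is extremal for almost every $t$.
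\end{lemma}

\Proof We have
$L=(1-\beta)\log(\mu+x)+\beta\log(\mu-x)+J(\beta,x)$, where
\[
J(\beta,\lam)=\int_0^1\log(1-\ell_{-1}/z_0)\,dt.
\]
On the disc $|\lam|\leq\mu/2$ we have $|\ell_n|\leq 4/\mu$. So $J$ is
analytic there, continuous in $\mu$, and of size $O(\mu^{-2})$. If two
sequences agree at the sites $k$ with $-n<k\leq 0$, their integrands
differ by $O((4/\mu)^{2\max(n,1)})$. The set of $t$ for which
$s_{-n}(\beta_1,t)\neq s_{-n}(\beta_2,t)$ has measure at most
$(2n+1)|\beta_1-\beta_2|$. Summing over $n\geq 0$ gives
\[
J(\beta_1,\lam)-J(\beta_2,\lam)=O(\mu^{-2}|\beta_1-\beta_2|).
\]
By Cauchy's estimates each derivative at $x\in[-1,1]$ gains a further
factor $O(\mu^{-1})$. This proves the continuity of $L,L'$ and
(\ref{twist}).

Theorem \ref{whole} now gives $\gam(x)=\max_\beta L(\beta,x)$. If
$\beta$ attains the maximum then $s(\beta,t)$ is extremal for almost
every $t$, by (\ref{mean}). Suppose that two different densities attain
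it. The corresponding extremal sequences contain words of equal length
whose numbers of ones differ by at least $2$. In a shortest such pair
the difference is exactly $1$ for every proper non-empty prefix, so the
pair has the form $0w0$, $1w1$. But $Q(w)>0$ for real $\lam$ by
(\ref{approx}), which contradicts Lemma \ref{exchange}. Continuity of
$\beta_\ast$ follows from its uniqueness by compactness.

We call $(\beta,x_0,\mu)$ critical if $0<\beta<1$,
$\beta=\beta_\ast(x_0,\mu)$ and $L'(\beta,x_0)=0$. In that case
$|x_0|\leq 0.3$ by Lemma \ref{support}. Let $G$ be the set of
irrational $\beta$ for which there are infinitely many fractions on each
side of $\beta$ with $|\beta-p/q|<q^{-3}$. It is a dense $G_\delta$ set.

\begin{lemma}\label{critical}
Let $(\beta,x_0,\mu)$ be critical. If $\beta$ is rational then
$\gam(x)<\gam(x_0)$ for some real $x$ arbitrarily close to $x_0$. If
$\beta\in G$ then $\gam(x)>\gam(x_0)$ for some real $x$ arbitrarily
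close to $x_0$ on each side.
\end{lemma}

\Proof Let $\beta$ be rational, and suppose that $x_0$ is a local
minimum of $\gam$. For nearby $x\neq x_0$ strict concavity gives
$L(\beta,x)<\gam(x_0)\leq\gam(x)$. By (\ref{twist}) this forces
$\beta_\ast<\beta$ to the right of $x_0$ and $\beta_\ast>\beta$ to the
left. So $\beta_\ast$ maps every neighbourhood of $x_0$ onto a
neighbourhood of $\beta$.

Choose a standard pair $(A,B)$ such that $C=AB$ has density $\beta$. Let
$\Lambda$ be the eigenvalue of $T_C$ of larger modulus, and let
$P=(\Lambda-T_C^{-1})/(\Lambda-\Lambda^{-1})$ be its spectral
projection. The words $C^nA$ and $BC^n$ are standard, and their
densities tend to $\beta$. Hence there are points $x_n\to x_0$ at which
$\gam_{C^nA}=\gam\geq\gam_C$, that is,
\[
\rad(T_AT_C^n)\geq|\Lambda|^{n+|A|/|C|}.
\]
Since $T_C^n/\Lambda^n\to P$ uniformly in $x$, we get
$|\tr PT_A|\geq|\Lambda|^{|A|/|C|}$ at $x_0$. The same argument applies
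to $B$, so
\begin{equation}
|\tr PT_A\cdot\tr PT_B|\geq|\Lambda|.\label{corner}
\end{equation}
Write $\tau_A,\tau_B,\tau_C$ for the traces of $T_A,T_B,T_C$. They
satisfy
\[
\tau_A^2+\tau_B^2+\tau_C^2-\tau_A\tau_B\tau_C-2=2+4\mu^2.
\]
Indeed, by Fricke's identity the left side is the trace of
$T_AT_BT_A^{-1}T_B^{-1}$. This is unchanged by the two moves, so it may
be evaluated for the pair $(0,1)$. Therefore
\[
\tr PT_A\cdot\tr PT_B
=\frac{(\Lambda\tau_A-\tau_B)(\Lambda\tau_B-\tau_A)}{\tau_C^2-4}
=\Lambda\left(1-\frac{4\mu^2}{\tau_C^2-4}\right).
\]
As $|\tau_C|\geq|\Lambda|\geq(\mu/4)^2$ and $\mu$ is large, this
contradicts (\ref{corner}).

Now let $\beta\in G$, and let $\delta=|\beta-p/q|<q^{-3}$ with $q$
large. Choose $t\in[1/(3q),2/(3q)]$ such that $s(\beta,t)$ is extremal.
This sequence agrees with $s(p/q,t)$ for $0\leq n<m$, where
$m=\lfloor 1/(4q\delta)\rfloor$. For $m-q-1\leq n<m$ the values of
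$\ell_n$ for the two sequences thus differ by at most $\rho^{2(m-q)}$.
Averaging (\ref{defect}) for the periodic sequence over $m-q\leq n<m$,
we obtain
\[
\gam(x_0)-L(p/q,x_0)=O(\rho^{2(m-q)})=o(\delta^2),
\]
because $m-q\geq\delta^{-2/3}/4-\delta^{-1/3}-1$. Put
$x=x_0+\beta-p/q$. Then (\ref{twist}) and Taylor's formula give
\[
\gam(x)\geq L(p/q,x)\geq\gam(x_0)-o(\delta^2)
+\frac{\delta^2}{\mu}-\frac{\delta^2}{\mu^2}>\gam(x_0)
\]
for large $q$. Such fractions exist on both sides of $\beta$.

\begin{theorem}\label{infinite}
There are arbitrarily large values of $g$ and $\mu$ for which the
spectrum of $H$, with $M=[-\mu,\mu]$, has infinitely many holes.
\end{theorem}

\Proof Let $\xi(\beta,\mu)$ be the point at which the strictly concave
function $L(\beta,\cdot)$ attains its maximum on $[-1,1]$. It depends
continuously on $(\beta,\mu)$, and $\xi(1/2,\mu)=0$. By Lemma \ref{two},
$\beta_\ast(x,\mu_0)=1/2$ for small $x$. We may therefore choose a
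non-degenerate compact interval $I\subseteq(0,1/2)$, close to $1/2$,
such that $\beta_\ast(\xi(\beta,\mu_0),\mu_0)=1/2$ for all $\beta\in I$.

Since $L'=(1-2\beta)/\mu+O(\mu^{-2})$, there is $\mu_1>\mu_0$ such that
$\xi(\beta,\mu_1)=1$ on $I$. Also $\beta_\ast(1,\mu_1)=0$, by Lemma
\ref{support} and the inequality $\gam_0(1)>\gam_1(1)$. For each
$\beta\in I$ the intermediate value theorem now provides
$\mu\in[\mu_0,\mu_1]$ with $\beta_\ast(\xi(\beta,\mu),\mu)=\beta$. Then
$|\xi|\leq 0.3$ by Lemma \ref{support}, so $L'(\beta,\xi)=0$. Thus the
compact set $Z$ of critical triples with $\beta\in I$ and
$\mu\in[\mu_0,\mu_1]$ projects onto $I$.

Let $Z_n$ be the set of triples in $Z$ such that $\gam(x)\geq\gam(x_0)$
whenever $|x-x_0|\leq 1/n$, where $n\geq 2$. Its projection to $I$ is
compact, and contains no rational number by Lemma \ref{critical}. By
Baire's theorem some $\beta\in G\cap I$ lies in none of these
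projections.

Take $(\beta,x_0,\mu)\in Z$ and put $g=\gam(x_0)$. Then $x_0$ is a limit
of points of $\Omega\cap\R$. By Lemma \ref{critical} it is also a limit,
from each side, of real points outside $\Omega$. Hence $\Omega\cap\R$
has infinitely many components, and so does $\Omega$. Finally $\mu_0$
was arbitrarily large, and $g\geq\log(\mu_0/4)$.

\end{document}
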